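\documentclass[12pt,draftclsnofoot,onecolumn,journal,letterpaper]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\G}{\bm{G}}
\newcommand{\Cs}{C^s_{\textrm{CSI-D}}}

\title{A Short Proof of the Secrecy Capacity of Fading Wiretap Channels without Instantaneous CSI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Si, Koyluoglu, and Vishwanath on the secrecy capacity of binary symmetric wiretap channels with simultaneous block fading and no instantaneous channel state information (CSI) at the transmitter. The code is one change of basis, and the analysis concerns only the noise. A single collision estimate gives reliability by Markov's inequality and secrecy by Jensen's inequality. The converse is one chain of entropy inequalities. The proof quotes no coding theorem, does not split into cases according to the order of the crossover probabilities, and holds for every stationary ergodic state process. Taking Ar{\i}kan's matrix as the change of basis yields low-complexity codes with a single polarization stage. For independent fading with i.i.d.\ states, the same argument closes the gap between the bounds of Si \emph{et al.}
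\end{abstract}

\begin{IEEEkeywords}
Block Fading, Coset Coding, Polar Coding, Secrecy Capacity, Wiretap Channel.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Background}

In Wyner's wiretap model \cite{Wyner}, Alice must deliver a message to Bob while keeping it from Eve, who observes the transmission through a second channel. Si, Koyluoglu, and Vishwanath \cite{SKV} studied a block fading version. In state $s\in\{1,2\}$, which has probability $q_s$, Bob's channel is a BSC$(p_s)$ and Eve's is a noisier BSC$(p_s^*)$. The receivers know the states, and Alice knows only their law. The main theorem of \cite{SKV} says that the secrecy capacity is
\[
q_1[H(p_1^*)-H(p_1)]+q_2[H(p_2^*)-H(p_2)],
\]
the same as if Alice knew the states.

The proof in \cite{SKV} combines polar codes inside the blocks with erasure polar codes across them. It sorts the indices into five classes and builds a three-phase decoder for Bob and another for Eve. This is done once for each ordering of $p_1^*$ and $p_2$. The converse quotes known secrecy capacity results.

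\subsection{Contributions}

\begin{itemize}
\item We prove the capacity formula, including the converse, from the basic properties of entropy and the law of large numbers. The entire proof consists of estimate \eqref{eq:collision}, Lemma~\ref{lem:upper}, and Theorem~\ref{thm:main}. It covers all stationary ergodic state processes, with no relation imposed between the length and the number of the blocks.
\item We also recover the constructive part of \cite{SKV}. The same encoder, used with the polar transform, achieves capacity with $O(n\log n)$ operations for $n$ channel uses (Theorem~\ref{thm:polar}). Only this supplement uses the polarization theorem, on which \cite{SKV} relies as well.
\item For independent fading, we recover the capacity result of \cite{SKV}. We further show that, for i.i.d.\ states, the lower bound that \cite{SKV} leaves unmatched is the capacity (Theorem~\ref{thm:indep}).
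\end{itemize}

\subsection{Related Work}

For i.i.d.\ states there is already a shorter route than that of \cite{SKV}. One treats the state as part of the channel output and codes across the blocks. Liu and Ling \cite{LiuLing} and Zheng \emph{et al.} \cite{Zheng} use these ideas for polar coding without secrecy, the latter also with a random interleaver. One can then quote a memoryless wiretap theorem \cite{Wyner,CK} or its polar version \cite{MV}. This leaves the work inside the quoted theorem. The usual proofs need a channel coding theorem for Bob, a second decoding argument for Eve, and a single-letterized converse.

The argument closest to ours is that of Hayashi \cite{Hayashi}, who treats nested linear codes on additive channels with side information. He starts from a channel code, applies a R\'enyi-entropy privacy amplification theorem to the codeword, and then removes the dependence on the code by averaging or concavity. We hash the two noise vectors instead, so that one estimate serves both receivers and these three steps are not needed. Because we use only convergence in probability, ergodic states require no additional work.

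The individual tools are classical, and our contribution is the short route through them. Coset coding is due to Wyner \cite{Wyner}; see also \cite{CZ}. Estimate \eqref{eq:collision} is the universal hashing property \cite{CW} of random parity checks \cite{Elias}. Its use with Jensen's inequality comes from privacy amplification \cite{BBCM,Hayashi}. The pairing of compression with randomness extraction appears in \cite{RR,YAG}. The three index classes of our polar code are those of \cite{MV}, and their nesting is a form of Korada's degradation lemma \cite{Korada}, which we reprove in one line. Changing the joint law of two fading processes to make a channel degraded is a known device, developed for Gaussian channels by Lin \emph{et al.} \cite{Lin}.

\subsection{Organization}

Section~\ref{sec:prelim} records the facts about linear transforms that we use. Section~\ref{sec:sim} proves the main theorem and gives the polar version. Section~\ref{sec:ind} treats independent fading, and Section~\ref{sec:concl} contains closing remarks.

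\section{Introduction to Linear Hashing and Polarization}
\label{sec:prelim}

Vectors are rows over $\mathbb{F}_2$, and $v_{\cJ}$ is the restriction of $v$ to an index set $\cJ$. Logarithms have base $2$.

\textbf{Linear hashing:}
Let $\G$ be uniform over the invertible $n\times n$ binary matrices. For a distribution $P$ on $\mathbb{F}_2^n$ and a fixed vector $e$, define the mass colliding with $e$ on $\cJ$ by
\[
c_{\cJ}(e;P)=\sum_{e'\neq e}P(e')\,\mathbf{1}\{(e'\G)_{\cJ}=(e\G)_{\cJ}\}.
\]
For $e'\neq e$, the vector $(e'+e)\G$ is uniform over the nonzero vectors. Hence
\begin{equation}
\Ex_{\G}\,c_{\cJ}(e;P)\leq\frac{2^{n-|\cJ|}-1}{2^n-1}\leq 2^{-|\cJ|}.
\label{eq:collision}
\end{equation}

\textbf{Polarization (not used for the capacity formula):}
Let $B$ be a power of $2$ and let $\G_B$ be Ar{\i}kan's matrix \cite{Arikan}. It is its own inverse and can be applied in $O(B\log B)$ operations. Let $E\in\mathbb{F}_2^B$ be random and put $V=E\G_B$.

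Suppose that the bits of $E$ are independent with known biases. Given $V_{\cF}$, the successive cancellation (SC) decoder guesses the other bits of $V$ in order, each by its more likely value given the earlier ones. It takes $O(B\log B)$ operations \cite{Arikan,Source}. Since $\min\{p,1-p\}\leq H(p)$, a union bound over the first wrong guess gives
\begin{equation}
\Pr\{\text{SC fails}\}\leq\sum_{i\notin\cF}H(V_i|V_{1:i-1}).
\label{eq:sc}
\end{equation}

We use the polarization theorem \cite{AT,Source} in the following form. If the pairs $(E_t,S_t)$ are i.i.d., $S_t$ takes finitely many values, and $0<\beta<1/2$, then
\begin{equation}
\bigl|\{i:H(V_i|V_{1:i-1},S_{1:B})>2^{-B^\beta}\}\bigr|=B\,H(E_1|S_1)+o(B).
\label{eq:polarization}
\end{equation}
(The upper bound is Theorem~2 of \cite{Source}, with a slightly larger $\beta$, together with Proposition~2 there. The lower bound follows from the chain rule.)

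\section{Coset Coding for Simultaneous Fading Case}
\label{sec:sim}

\subsection{Problem setup}

There are $B$ blocks of $N$ channel uses each, and $n=NB$. The block states $S=(S_1,\ldots,S_B)$ come from a stationary ergodic process on $\{1,2\}$ with $\Pr\{S_t=s\}=q_s$. Alice maps a uniform $k$-bit message $M$, using private randomness, to $X\in\mathbb{F}_2^n$. The pair $(M,X)$ is independent of $S$. Bob and Eve know $S$ and observe, respectively,
\[
Y=X+E,\qquad Z=X+E^*.
\]
Given $S$, the noise is independent of $(M,X)$, and each of $E,E^*$ has independent coordinates. In a block with state $s$, these are Ber$(p_s)$ for $E$ and Ber$(p_s^*)$ for $E^*$. As in \cite{SKV}, we assume $p_1\leq p_2$, $p_1^*\leq p_2^*$, and $p_s\leq p_s^*\leq 1/2$.

Bob computes an estimate $\hat M$ from $(Y,S)$. The secrecy capacity $\Cs$ is the supremum of the limiting rates $k/n$ of code sequences for which, as $N,B\to\infty$,
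\begin{equation}
P_{\textrm{e}}=\Pr\{\hat M\neq M\}\to0
\qquad\text{and}\qquad
\tfrac1n I(M;Z|S)\to0.
\label{eq:goal}
\end{equation}
We write
\[
h=q_1H(p_1)+q_2H(p_2),\qquad h^*=q_1H(p_1^*)+q_2H(p_2^*),
\]
so that $H(E|S)=nh$ and $H(E^*|S)=nh^*$.

\subsection{Upper bound on the secrecy capacity}

\begin{lemma}\label{lem:upper}
For simultaneous fading, $\Cs\leq h^*-h$. The bound remains true if the encoder is given $S$.
\end{lemma}

\begin{proof}
Choose $d_s\in[0,1/2]$ with $p_s+d_s(1-2p_s)=p_s^*$. Given $S$, let $D$ be independent of $(M,X,E)$, with independent Ber$(d_s)$ coordinates in the blocks of state $s$. The conditions \eqref{eq:goal} involve each receiver separately, so we may assume $E^*=E+D$. Then
\begin{align}
I(M;Y|S)-I(M;Z|S)
&\overset{(a)}{\leq} I(M;D|Z,S)
\overset{(b)}{\leq} I(M,X,E^*;D|S)\nonumber\\
&\overset{(c)}{=} I(E^*;D|S)
\overset{(d)}{=} n(h^*-h),
\label{eq:converse}
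\end{align}
where
\begin{itemize}
\item[$(a)$] holds because $Y=Z+D$;
\item[$(b)$] holds because $I(M;D|Z,S)\leq I(M,Z;D|S)$ and $Z=X+E^*$;
\item[$(c)$] holds because $(M,X)$ is independent of $(E^*,D)$ given $S$;
\item[$(d)$] holds because $H(E^*|D,S)=H(E|S)$.
\end{itemize}
Fano's inequality gives $(1-P_{\textrm{e}})k\leq I(M;Y|S)+1$. Combine this with \eqref{eq:converse}, divide by $n$, and apply \eqref{eq:goal}. No step requires $X$ to be independent of $S$.
\end{proof}

\subsection{Intuition behind the coding scheme}

Write the noise in a random basis. Slightly more than $nh$ coordinates determine Bob's noise, whereas slightly fewer than $nh^*$ coordinates of Eve's noise are almost uniform. Alice puts zeros on the first $nh$ or so coordinates, which lets Bob identify his noise. She puts the message on the next $n(h^*-h)$ or so, where Eve's own noise acts as a one-time pad. She covers the rest with random bits. Both thresholds depend only on the total entropy of the noise, so Alice has no need to know which blocks are the noisy ones.

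\subsection{The secrecy capacity}

\begin{theorem}[Si, Koyluoglu, and Vishwanath \cite{SKV}]\label{thm:main}
For simultaneous fading,
\[
\Cs=h^*-h=q_1[H(p_1^*)-H(p_1)]+q_2[H(p_2^*)-H(p_2)].
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:upper}, only achievability remains, and we may assume $h^*>h$. Let $P_S$ and $P_S^*$ be the laws of $E$ and $E^*$ given $S$, and put
\[
L=-\log P_S(E),\qquad L^*=-\log P_S^*(E^*).
\]
Given $S$, the variable $L$ is a sum of $n$ independent terms of bounded variance, and its mean is $N\sum_tH(p_{S_t})$. The same holds for $L^*$, with $p^*$ in place of $p$. By Chebyshev's inequality and the ergodic theorem,
\begin{equation}
L/n\to h\quad\text{and}\quad L^*/n\to h^*
\label{eq:lln}
\end{equation}
in probability as $B\to\infty$, uniformly in $N$.

\textbf{Encoder:}
Fix $0<\epsilon<(h^*-h)/4$. Let $\cF$ and $\cT$ be the initial segments of $\{1,\ldots,n\}$ with
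\[
|\cF|=\lceil n(h+2\epsilon)\rceil,\qquad |\cT|=\lfloor n(h^*-2\epsilon)\rfloor .
\]
For large $n$ we have $\cF\subseteq\cT$. Given a public invertible matrix $\G$, Alice sends
\begin{equation}
X=U\G^{-1},\quad\text{where}\quad U_{\cF}=0,\quad U_{\cT\setminus\cF}=M,
\label{eq:encoder}
\end{equation}
and $U_{\cT^c}$ consists of fresh uniform bits. Thus $Y\G=U+E\G$ and $Z\G=U+E^*\G$. We will average over a uniform $\G$, independent of the states and the noise.

\textbf{Decoder for the Main Channel:}
Bob knows $(E\G)_{\cF}=(Y\G)_{\cF}$. Among the noise vectors consistent with this value, he picks one, $\hat E$, that maximizes $P_S$. He reads the message from $(Y+\hat E)\G$.

\textbf{Reliability:}
If $\hat E\neq E$, then $c_{\cF}(E;P_S)\geq P_S(\hat E)\geq P_S(E)=2^{-L}$. For fixed $(S,E)$, this has probability at most $2^{L-|\cF|}$ over $\G$, by \eqref{eq:collision} and Markov's inequality. Therefore
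\begin{equation}
\Ex_{\G}P_{\textrm{e}}\leq 2^{-n\epsilon}+\Pr\{L>n(h+\epsilon)\}.
\label{eq:reliability}
\end{equation}

\textbf{Security:}
Fix $\G$. The fresh bits make $(Z\G)_{\cT^c}$ independent of $(M,S,(Z\G)_{\cT})$. Also, $U_{\cT}$ is a function of $M$. Hence
\begin{equation}
I(M;Z|S)=I\bigl(M;U_{\cT}+(E^*\G)_{\cT}\,\big|\,S\bigr)\leq|\cT|-H\bigl((E^*\G)_{\cT}\,\big|\,S\bigr).
\label{eq:leak}
\end{equation}
Given $S$, the realized value of $(E^*\G)_{\cT}$ has probability $2^{-L^*}+c_{\cT}(E^*;P_S^*)$. The right side of \eqref{eq:leak} is therefore
\[
\Ex_{S,E^*}\log\bigl(2^{|\cT|-L^*}+2^{|\cT|}c_{\cT}(E^*;P_S^*)\bigr).
\]
Averaging over $\G$ and using Jensen's inequality and \eqref{eq:collision}, we get
\begin{align}
\Ex_{\G}I(M;Z|S)&\leq\Ex\log\bigl(2^{|\cT|-L^*}+1\bigr)\nonumber\\
&\leq\log(1+2^{-n\epsilon})+(n+1)\Pr\{L^*<n(h^*-\epsilon)\},
\label{eq:security}
\end{align}
where the last term uses $|\cT|-L^*\leq n$.

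\textbf{Achievable Rate:}
By \eqref{eq:lln}, \eqref{eq:reliability}, and \eqref{eq:security}, the average of $P_{\textrm{e}}+\frac1nI(M;Z|S)$ over $\G$ tends to zero. For each $(N,B)$, fix a matrix that does at least as well as the average. The resulting codes satisfy \eqref{eq:goal}, and their rate tends to $h^*-h-4\epsilon$. Since $\epsilon$ can be arbitrarily small, the theorem follows.
\end{proof}

\subsection{Low-complexity coding with the polar transform}

The encoder \eqref{eq:encoder} and the bound \eqref{eq:leak} are valid for any invertible matrix and any sets $\cF\subseteq\cT$. Arrange the channel uses in an $N\times B$ array whose columns are the fading blocks. By a \emph{row-wise polar code} we mean that \eqref{eq:encoder} is applied to every row, with the matrix $\G_B$ and common sets $\cF\subseteq\cT\subseteq\{1,\ldots,B\}$, and that Bob recovers the noise of each row by SC decoding. Encoding and decoding take $O(n\log B)$ operations.

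\begin{theorem}\label{thm:polar}
Fix $0<\beta<1/2$ and put $\delta=2^{-B^\beta}$. Let $B\to\infty$ through powers of $2$, with $NB\delta\to0$. For i.i.d.\ states, there are row-wise polar codes that satisfy \eqref{eq:goal}, have $P_{\textrm{e}}\leq NB\delta$, and have rate tending to $h^*-h$. For stationary ergodic states, \eqref{eq:goal} and the same limiting rate are attained after a suitable fixed permutation of the blocks.
\end{theorem}

\begin{proof}
In this proof $E$ and $E^*$ denote the noise of one row, and $V=E\G_B$, $V^*=E^*\G_B$. For $\sigma\in\{1,2\}^B$, let $\eta_i(\sigma)$ and $\eta_i^*(\sigma)$ be the values of $H(V_i|V_{1:i-1})$ and $H(V_i^*|V_{1:i-1}^*)$ when the state sequence is $\sigma$. If $D$ is independent of $E$ and $V'=(E+D)\G_B$, then
\[
H(V'_i|V'_{1:i-1})\geq H(V'_i|V'_{1:i-1},D)=H(V_i|V_{1:i-1}).
\]
So increasing the crossover probabilities within $[0,1/2]$ cannot decrease these entropies. In particular $\eta_i\leq\eta_i^*$, and both are nondecreasing in every coordinate of $\sigma$.

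\textbf{Encoder:}
For an i.i.d.\ state sequence $S'$, specified below, let
\[
\cF=\{i:\Ex\,\eta_i(S')>\delta\}\ \subseteq\ \cT=\{i:\Ex\,\eta_i^*(S')>\delta\}.
\]

\textbf{Reliability and Security:}
Define
\[
g(\sigma)=\min\Bigl\{1,\,N\sum_{i\notin\cF}\eta_i(\sigma)\Bigr\}+\frac1B\sum_{i\notin\cT}\eta_i^*(\sigma).
\]
This function is nondecreasing, takes values in $[0,2]$, and satisfies $\Ex\,g(S')\leq NB\delta+\delta\to0$. By \eqref{eq:sc}, its first term bounds Bob's error probability given the states. By the chain rule,
\[
H(V^*_{\cT}|S)\geq\sum_{i\in\cT}\Ex\,\eta_i^*(S)=Bh^*-\sum_{i\notin\cT}\Ex\,\eta_i^*(S).
\]
The rows of the noise are independent given $S$, so \eqref{eq:leak} bounds the total leakage by $N(|\cT|-H(V^*_{\cT}|S))$. Thus
\begin{equation}
P_{\textrm{e}}+\tfrac1nI(M;Z|S)\leq\Ex\,g(S)+|\cT|/B-h^*.
\label{eq:polarbound}
\end{equation}

\textbf{Independent States:}
Take $S'=S$. By \eqref{eq:polarization}, $|\cF|/B\to h$ and $|\cT|/B\to h^*$. The claims follow from \eqref{eq:sc} and \eqref{eq:polarbound}.

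\textbf{Ergodic States:}
Fix $\epsilon>0$ and take $S'$ independent of $S$, with $\Pr\{S'_t=2\}=\min\{1,q_2+\epsilon\}$. By \eqref{eq:polarization}, $|\cF|/B$ and $|\cT|/B$ are within $\epsilon+o(1)$ of $h$ and $h^*$. Permuting the blocks by $\pi$ replaces $g(S)$ by $g(\pi S)$ in \eqref{eq:polarbound}.

By the ergodic theorem, $S'$ has at least as many $2$'s as $S$ with probability $1-o(1)$. Sort both sequences, and apply one independent uniform permutation to both. The results have the laws of $\pi S$, with $\pi$ uniform, and of $S'$. With probability $1-o(1)$, the first is at most the second in every coordinate. Hence $\Ex\,g(\pi S)\leq\Ex\,g(S')+o(1)=o(1)$, and some fixed $\pi$ makes the right side of \eqref{eq:polarbound} at most $\epsilon+o(1)$. Letting $\epsilon\to0$ sufficiently slowly with $B$ completes the proof.
\end{proof}

\begin{remark}
The error bound in \cite{SKV} has the form $B2^{-N^\beta}+O(N)2^{-B^\beta}$. It therefore limits the growth of $N$ as Theorem~\ref{thm:polar} does, and it also requires $N$ to grow with $B$. Theorem~\ref{thm:main} has neither restriction.
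\end{remark}

\section{Coset Coding for Independent Fading Case}
\label{sec:ind}

Now let Eve's channel follow its own stationary ergodic state sequence $S^*$, independent of $S$, with $\Pr\{S_t^*=s\}=q_s^*$. The pair $(S,S^*)$ takes the place of $S$ as the receivers' side information, and we redefine
\[
h^*=q_1^*H(p_1^*)+q_2^*H(p_2^*).
\]

\begin{theorem}\label{thm:indep}
For independent fading,
\[
\Cs\geq h^*-h=q_1^*H(p_1^*)+q_2^*H(p_2^*)-q_1H(p_1)-q_2H(p_2).
\]
Equality holds in each of the following scenarios:
\begin{itemize}
\item[(i)] $p_2\leq p_1^*$;
\item[(ii)] $q_1\geq q_1^*$ and both state sequences are i.i.d.
\end{itemize}
For i.i.d.\ states, row-wise polar codes achieve the capacity in both scenarios.
\end{theorem}

\begin{proof}
Each limit in \eqref{eq:lln} involves only one state sequence, so the achievability proof of Theorem~\ref{thm:main} applies unchanged.

For the converse, note that the proof of \eqref{eq:converse} works whenever $p_{S_t}\leq p^*_{S_t^*}$ in every block. This holds in scenario (i).

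In scenario (ii), fix a code. Because the encoder does not see the states, the law of $(M,Y)$ given $(S,S^*)$ depends only on $S$, and that of $(M,Z)$ only on $S^*$. Consequently $I(M;Y|S,S^*)-I(M;Z|S,S^*)$ has the same value under every coupling of $S$ and $S^*$. Take $\Theta_1,\ldots,\Theta_B$ independent and uniform on $[0,1]$. Let $S_t=1$ exactly when $\Theta_t\leq q_1$, and $S_t^*=1$ exactly when $\Theta_t\leq q_1^*$. Then $S_t\leq S_t^*$, so $p_{S_t}\leq p^*_{S_t}\leq p^*_{S_t^*}$. The bound \eqref{eq:converse} holds under this coupling, and hence in the original model. Fano's inequality gives the converse as before.

For the polar codes, define $\cF$ by $\Ex\,\eta_i(S)>\delta$ and $\cT$ by $\Ex\,\eta_i^*(S^*)>\delta$. In both scenarios there is a coupling with $p_{S_t}\leq p^*_{S_t^*}$ for all $t$. So $\Ex\,\eta_i(S)\leq\Ex\,\eta_i^*(S^*)$ and $\cF\subseteq\cT$. The i.i.d.\ part of the proof of Theorem~\ref{thm:polar} now applies, with $S^*$ in Eve's terms.
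\end{proof}

\begin{remark}
For $p_1^*\leq p_2$ and $q_1\geq q_1^*$, the lower bound of \cite{SKV} is
\[
q_1[H(p_1^*)-H(p_1)]+q_2^*[H(p_2^*)-H(p_2)]+(q_1-q_1^*)[H(p_2)-H(p_1^*)],
\]
which simplifies to $h^*-h$. For i.i.d.\ states, the gap $q_1^*q_2[H(p_2)-H(p_1^*)]$ reported there thus comes entirely from the upper bound.
\end{remark}

\section{Conclusion}
\label{sec:concl}

The secrecy capacity under simultaneous fading is the difference of two noise entropies, and both directions of the proof can be carried out on the noise. Fading enters the achievability argument only through the law of large numbers \eqref{eq:lln}. For this reason, neither a hierarchy of codes nor a decoder for the eavesdropper is needed, and the proofs of Lemma~\ref{lem:upper} and Theorem~\ref{thm:main} apply unchanged to any finite number of states. For independent fading with $p_1^*<p_2$ and $q_1<q_1^*$, which the scheme of \cite{SKV} does not cover, the rate $h^*-h$ is achievable whenever it is positive. We have not determined the capacity in that case.

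\begin{thebibliography}{99}

\bibitem{Wyner}
A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, no.~8, pp.~1355--1387, 1975.

\bibitem{SKV}
H.~Si, O.~O. Koyluoglu, and S.~Vishwanath, ``Hierarchical polar coding for achieving secrecy over fading wiretap channels without any instantaneous CSI,'' arXiv:1511.01212, 2015.

\bibitem{LiuLing}
L.~Liu and C.~Ling, ``Polar codes and polar lattices for independent fading channels,'' arXiv:1601.04967, 2016.

\bibitem{Zheng}
M.~Zheng, M.~Tao, W.~Chen, and C.~Ling, ``Polar coding for block fading channels,'' arXiv:1701.06111, 2017.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, pp.~339--348, 1978.

\bibitem{MV}
H.~Mahdavifar and A.~Vardy, ``Achieving the secrecy capacity of wiretap channels using polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~10, pp.~6428--6443, 2011.

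\bibitem{Hayashi}
M.~Hayashi, ``Exponential decreasing rate of leaked information in universal random privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~6, pp.~3989--4001, 2011; arXiv:0904.0308.

\bibitem{CZ}
G.~Cohen and G.~Z\'emor, ``Syndrome-coding for the wiretap channel revisited,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2006.

\bibitem{CW}
J.~L. Carter and M.~N. Wegman, ``Universal classes of hash functions,'' \emph{J. Comput. Syst. Sci.}, vol.~18, no.~2, pp.~143--154, 1979.

\bibitem{Elias}
P.~Elias, ``Coding for noisy channels,'' \emph{IRE Conv. Rec.}, part~4, pp.~37--46, 1955.

\bibitem{BBCM}
C.~H. Bennett, G.~Brassard, C.~Cr\'epeau, and U.~M. Maurer, ``Generalized privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, no.~6, pp.~1915--1923, 1995.

\bibitem{RR}
J.~M. Renes and R.~Renner, ``Noisy channel coding via privacy amplification and information reconciliation,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~11, pp.~7377--7385, 2011.

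\bibitem{YAG}
M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~11, pp.~6760--6786, 2014.

\bibitem{Korada}
S.~B. Korada, ``Polar codes for channel and source coding,'' Ph.D. dissertation, EPFL, 2009.

\bibitem{Lin}
P.-H. Lin, E.~A. Jorswieck, R.~F. Schaefer, M.~Mittelbach, and C.~R. Janda, ``On stochastic orders and fading multiuser channels with statistical CSIT,'' arXiv:1712.03692, 2017.

\bibitem{Arikan}
E.~Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, pp.~3051--3073, 2009.

\bibitem{Source}
E.~Ar{\i}kan, ``Source polarization,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2010; arXiv:1001.3087.

\bibitem{AT}
E.~Ar{\i}kan and E.~Telatar, ``On the rate of channel polarization,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2009, pp.~1493--1495.

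\end{thebibliography}
\end{document}
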